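\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGop}{\mathcal{G}^{\mathrm{op}}}
\newcommand{\LC}{\mathcal{L}^c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Sunflowers and the homology of matching complexes}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We give an elementary proof of the theorem of Miyata and Ramos that, for graphs of bounded genus, the $i$th homology of the matching complex is finitely generated under minors and has torsion of bounded exponent. A direct induction shows that every $i$-cycle is a sum of cycles on fewer than $5^{2^{i+1}}$ edges. The argument uses no well-quasi-orders, no Gr\"obner theory and no bound on the genus. It therefore also gives an effective form of the extension to all graphs that Ai and Shi deduced from the labeled graph minor theorem.
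\end{quote}}

\section{Introduction}\label{sec:intro}

We show that cycles in the matching complex of a graph break into pieces of bounded size, and we deduce the main theorem of Miyata and Ramos \cite{MR} from this fact. The combinatorial input is that a large simple graph contains a large star or a large matching.

A \textbf{graph} is finite and may have loops and parallel edges. For $d\geq 1$, a \textbf{$d$-matching} of $G$ is a set of edges in which every vertex has degree at most $d$, where a loop counts twice. The $d$-matchings are the faces of a simplicial complex $\cM_d(G)$, and $\cM_1(G)$ is the \textbf{matching complex}. Define
\[
N_{-1}=0,\qquad N_i=2(2N_{i-1}+1)^2\quad (i\geq 0).
\]
Thus $N_0=2$ and $N_1=50$. Since $8N_i+5\leq(8N_{i-1}+5)^2$, we have $N_i<5^{2^{i+1}}$.

\begin{theorem}\label{thm:cycles}
For every graph $G$ and every $d\geq 1$, each $i$-cycle of $\cM_d(G)$, with coefficients in any ring, is a sum of $i$-cycles that involve at most $N_i$ edges of $G$ apiece.
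\end{theorem}

The proof removes the edges of a cycle one at a time. An edge $e$ in a large star or matching has many possible substitutes. By induction, the part of the cycle that contains $e$ splits into small pieces, and a small piece cannot obstruct all of the substitutes. So $e$ can be traded for another edge in each piece separately.

\subsection{Homology of the matching complex}

Let $\cG$ be the category of nonempty connected graphs and minor morphisms, recalled in Section \ref{sec:graphs}. Let $\cG_{\leq g}$ be its full subcategory of graphs whose \textbf{genus} $|E|-|V|+1$ is at most $g$. Our aim is a simple proof of the following.

\begin{theorem}\label{thm:main}
Fix $i\geq 0$.
\begin{enumerate}
\item For every $d\geq 1$ and every left Noetherian ring $R$, the assignment $G\mapsto H_i(\cM_d(G);R)$ is finitely generated as a $\cGop$-module, and as a $\cGop_{\leq g}$-module for every $g$. In each case it is generated by graphs with at most $3N_i$ edges.
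\item There is an explicit positive integer $\epsilon_i$ that annihilates the torsion subgroup of $H_i(\cM_d(G);\Z)$ for all graphs $G$ and all $d\geq 1$.
\end{enumerate}
\end{theorem}

For bounded genus and $R=\Z$, without the explicit bounds and with an annihilator depending on $i$, $d$ and $g$, this is the main theorem of Miyata and Ramos \cite[Theorems 1.2 and 4.3, Corollary 4.4]{MR}. They derive it from a Noetherian property of $\cGop_{\leq g}$-modules. That property rests on the Gr\"obner categories of Sam and Snowden \cite{SS} and on versions of Kruskal's tree theorem developed by Barter \cite{Bar} and by Proudfoot and Ramos \cite{PR}. Ai and Shi \cite[Theorem 1.6]{AS} recently removed the genus hypothesis, together with the dependence of the annihilator on $d$. They combine a new Noetherianity criterion with the labeled graph minor theorem of Robertson and Seymour \cite{RS}. Neither proof bounds the generators or the annihilator. What is new in Theorem \ref{thm:main} is therefore the bounds and the proof, which quotes no outside result.

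The ingredients have precedents. The closest that we know is in work of Bruns, Conca and R\"omer on Koszul cycles for powers of the maximal ideal \cite[proof of Theorem 3.3]{BCR}. They too split off one exterior variable, decompose its coefficient, and subtract products with two-term cycles, although their degree bound comes from a regularity estimate. Products of small cycles appear as generators for the bottom homology of matching complexes of complete and complete bipartite graphs in the work of Bouc \cite{Bou} and of Shareshian and Wachs \cite{SW}. The alternative between a star and a matching is the case of graphs in the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, and discarding a member of a large sunflower is a standard reduction in parameterized algorithms; see \cite[Chapter 2]{CFK}.

\subsection{Subspace arrangements and the Noetherian property}

Two further theorems are stated in the introduction of \cite{MR}. Theorem \ref{thm:main} depends on neither, but we include short proofs of both. Let $\Conf(\LC(G),\C^d)$ be the space of tuples $(x_e)\in(\C^d)^{E(G)}$ such that $x_e\neq x_f$ whenever the edges $e$ and $f$ have no common end.

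\begin{theorem}\label{thm:conf}
For all $i\geq0$ and $d\geq 1$, the assignment $G\mapsto H^i(\Conf(\LC(G),\C^d);\Z)$ is finitely generated, by graphs with at most $6i$ edges, as a $\cGop$-module and as a $\cGop_{\leq g}$-module for every $g$.
\end{theorem}

\begin{theorem}\label{thm:noeth}
Over a left Noetherian ring, all submodules of finitely generated $\cGop_{\leq g}$-modules are finitely generated.
\end{theorem}

Theorem \ref{thm:conf} contains \cite[Theorem 1.3]{MR}. We use the same description of the cohomology ring as the original proof, but no Noetherian property. Theorem \ref{thm:noeth} is \cite[Theorem 1.1]{MR}, and it is false without the bound on the genus \cite[Theorem 1.2]{AS}. Our proof of it shortens the known strategy rather than replacing it.

Section \ref{sec:cycles} proves Theorem \ref{thm:cycles}. Section \ref{sec:graphs} recalls the graph categories and shows that a small subgraph survives in a small minor. Theorems \ref{thm:main} and \ref{thm:conf} are deduced in Section \ref{sec:applications}, and Theorem \ref{thm:noeth} is treated separately in Section \ref{sec:noeth}.

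\section{Cycles of bounded support}\label{sec:cycles}

The induction requires degree bounds that vary from vertex to vertex. Let $G=(V,E)$ be a graph, not necessarily connected. For an edge $e$, let $\deg_e(v)\in\{0,1,2\}$ be the number of ends of $e$ at the vertex $v$. For $\sigma\subseteq E$ put $\deg_\sigma=\sum_{e\in\sigma}\deg_e$. Given $b:V\to\Z_{\geq0}$, define the simplicial complex
\[
\cM_b(G)=\{\sigma\subseteq E \mid \deg_\sigma\leq b\}.
\]

Fix a ring $R$. We regard the augmented chain complex of $\cM_b(G)$ as part of the exterior algebra $R\otimes\bigwedge\Z^E$. The $i$-chains are the linear combinations of monomials $e_0\wedge\dots\wedge e_i$ for which $\{e_0,\dots,e_i\}$ is a face. The boundary is determined by $\partial 1=0$ and
\begin{equation}\label{eq:leibniz}
\partial(e\wedge y)=y-e\wedge\partial y\qquad(e\in E).
\end{equation}
The \textbf{support} of a chain is the set of edges that occur in its monomials with nonzero coefficient. Theorem \ref{thm:cycles} is the case of constant $b$ in the next statement. (For unreduced $0$-cycles, Theorem \ref{thm:cycles} is trivial.)

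\begin{theorem}\label{thm:b}
For all $i\geq-1$ and all $G$ and $b$, every $i$-cycle of $\cM_b(G)$ is a sum of $i$-cycles of $\cM_b(G)$ whose supports have size at most $N_i$.
\end{theorem}

\subsection{Stars and matchings}

We first find the edge that will be removed.

\begin{lemma}\label{lem:sunflower}
Let $n\geq 0$. A graph with more than $2(n+1)^2$ edges has an edge $e$ with the following property: for every set $U$ of at most $n$ vertices, some edge $f\neq e$ satisfies $\deg_f\leq\deg_e$ on $U$.
\end{lemma}

\begin{proof}
If two edges have the same ends, take them as $e$ and $f$. Assume that this does not happen.

Suppose that there are $n+2$ pairwise disjoint edges. Let $e$ be one of them. One of the other $n+1$ misses $U$, and it serves as $f$.

Suppose that $n+2$ edges contain a common vertex $v$. At most one of them is a loop. Let $e$ be that loop if it exists, and any of the $n+2$ edges otherwise. The other $n+1$ edges join $v$ to distinct vertices, so one of them meets $U$ at most in $v$. It serves as $f$, because $\deg_f(v)=1\leq\deg_e(v)$.

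If neither case occurs, a maximal family of pairwise disjoint edges covers at most $2(n+1)$ vertices. Every edge contains one of these vertices, and each of them lies on at most $n+1$ edges. The graph then has at most $2(n+1)^2$ edges.
\end{proof}

\subsection{Removing an edge from a cycle}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Let $z$ be an $i$-cycle with support $F$. We use induction on $i$ and, for fixed $i$, on $|F|$. There is nothing to prove if $|F|\leq N_i$, and this covers $i=-1$. So let $i\geq0$ and $|F|>N_i$. Each $f\in F$ lies in a face, so $\deg_f\leq b$.

Apply Lemma \ref{lem:sunflower} to the graph $(V,F)$ with $n=2N_{i-1}$, and let $e\in F$ be the resulting edge. Write
\[
z=e\wedge y+x,
\]
where $x$ and $y$ do not involve $e$. By \eqref{eq:leibniz}, the part of $\partial z$ involving $e$ is $-e\wedge\partial y$, so $\partial y=0$. Hence $y$ is an $(i-1)$-cycle of $\cM_{b-\deg_e}(V,F\setminus\{e\})$. By induction on $i$, we can write $y=\sum_j y_j$, where each $y_j$ is a cycle of this complex whose support has size at most $N_{i-1}$.

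Let $U_j$ be the set of ends of the edges in the support of $y_j$. Then $|U_j|\leq n$, so there is an edge $f_j\in F\setminus\{e\}$ with $\deg_{f_j}\leq\deg_e$ on $U_j$. Put
\[
z_j=(e-f_j)\wedge y_j.
\]
Every face $\sigma$ occurring in $y_j$ satisfies $\deg_\sigma+\deg_e\leq b$. It also satisfies $\deg_\sigma+\deg_{f_j}\leq b$: on $U_j$ this follows from the choice of $f_j$, and outside $U_j$ we have $\deg_\sigma=0$. Thus $z_j$ is a chain of $\cM_b(G)$. (If $f_j\in\sigma$, the corresponding term of $f_j\wedge y_j$ is zero.) By \eqref{eq:leibniz} we have $\partial z_j=y_j-y_j=0$, and the support of $z_j$ has size at most $N_{i-1}+2\leq N_i$. Finally,
\[
z-\sum_j z_j=x+\sum_j f_j\wedge y_j
\]
is a cycle of $\cM_b(G)$ with support inside $F\setminus\{e\}$. Induction on $|F|$ completes the proof.
\end{proof}

\section{Graphs and their minors}\label{sec:graphs}

To pass from Theorem \ref{thm:cycles} to finite generation, we need the definitions of \cite[Section 3.1]{MR} and one observation about them.

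\subsection{The graph categories}

Each edge is regarded as a pair of opposite \textbf{arrows}. Let $G$ and $H$ be nonempty connected graphs. A \textbf{minor morphism} $\phi:G\to H$ consists of a set of edges of $G$ to be deleted, a forest of other edges to be contracted, and an isomorphism, on vertices and arrows, from the resulting graph to $H$. Counting vertices and edges shows that the number of deleted edges is the genus of $G$ minus the genus of $H$. In particular, if $G$ lies in $\cG_{\leq g}$, then so does $H$.

A \textbf{$\cGop$-module} over $R$ is a contravariant functor $M$ from $\cG$ to left $R$-modules. We write $\phi^*:M(H)\to M(G)$ for the map induced by $\phi$. The module is \textbf{finitely generated} if there are finitely many elements $x_j\in M(H_j)$ whose images $\phi^*x_j$ span every $M(G)$. The same definitions apply to $\cG_{\leq g}$.

A minor morphism $\phi:G\to H$ gives an injection $\phi^*:E(H)\to E(G)$ with $\deg_{\phi^*\sigma}(v)\leq\deg_\sigma(\phi(v))$ for all $\sigma\subseteq E(H)$ and $v\in V(G)$. This injection therefore embeds $\cM_d(H)$ in $\cM_d(G)$, which defines the module structure in Theorem \ref{thm:main}.

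\subsection{Small minors}

\begin{lemma}\label{lem:minor}
Let $G$ be an object of $\cG$ and let $F\subseteq E(G)$. There is a minor morphism $\phi:G\to H$, where $H$ has at most $3|F|$ edges, that carries the subgraph formed by $F$ and its ends isomorphically onto a subgraph of $H$.
\end{lemma}

\begin{proof}
Let $U$ be the set of ends of edges in $F$. For as long as possible, contract a non-loop edge that has an end outside $U$, or delete an edge outside $F$ that is not a bridge. Neither move disconnects the graph, removes an edge of $F$, or identifies two vertices of $U$, so we may keep writing $F$ and $U$ for their images. If $F$ is empty, we finish with one vertex and no edges. Otherwise we finish with a graph on the vertex set $U$ in which all edges outside $F$ are bridges. These form a forest, so there are fewer than $|U|\leq2|F|$ of them.
\end{proof}

\section{Applications to topological combinatorics}\label{sec:applications}

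We now prove the main theorem, and then record two other uses of the same arguments.

\subsection{The matching complex}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Theorem \ref{thm:cycles}, $H_i(\cM_d(G);R)$ is spanned by the classes of cycles $z$ whose support $F$ has size at most $N_i$. Given such a cycle, take $\phi:G\to H$ from Lemma \ref{lem:minor}. Whether a subset of $F$ is a $d$-matching depends only on the subgraph formed by $F$, so $z$ is the image under $\phi^*$ of a cycle of $\cM_d(H)$. The graph $H$ has at most $3N_i$ edges, and its genus is at most that of $G$. Up to isomorphism there are finitely many connected graphs with at most $3N_i$ edges, and for each of them $H_i(\cM_d(H);R)$ is a finitely generated $R$-module.
\end{proof}

For the torsion we apply Theorem \ref{thm:cycles} one degree higher, with coefficients in $\Z/m$. The argument is the usual Bockstein construction, written out on chains.

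\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\epsilon_i$ be the least common multiple of the orders of the torsion subgroups of $H_i(\Delta;\Z)$, where $\Delta$ runs over the finitely many simplicial complexes with at most $N_{i+1}$ vertices.

Let $z$ be an integral $i$-cycle of $\cM_d(G)$ whose class is torsion, say $mz=\partial c$ with $m\geq2$. The reduction of $c$ modulo $m$ is an $(i+1)$-cycle. Decompose it by Theorem \ref{thm:cycles}, and lift each summand to an integral chain with the same monomials. This gives integral chains $c_j$, $c'$ and $z_j$ of $\cM_d(G)$ such that
\[
c=\sum_j c_j+mc',\qquad \partial c_j=mz_j,
\]
and the support of each $c_j$ has size at most $N_{i+1}$. Let $\Delta_j$ be the subcomplex of $\cM_d(G)$ induced on that support. Integral chain groups are torsion-free, so the second equation shows that $z_j$ is a cycle of $\Delta_j$ whose class in $H_i(\Delta_j;\Z)$ is torsion. Hence $\epsilon_iz_j$ is a boundary. Applying $\partial$ to the first equation and dividing by $m$ gives $z=\sum_jz_j+\partial c'$. Therefore $\epsilon_iz$ is a boundary.
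\end{proof}

\begin{remark}
A standard estimate, as in \cite{Kal}, bounds $\epsilon_i$ in closed form. For $\Delta$ as above, the boundary matrix from $(i+1)$-chains to $i$-chains has rank $r\leq\binom{N_{i+1}}{i+1}$. The order of the torsion subgroup of $H_i(\Delta;\Z)$ is the greatest common divisor of its $r\times r$ minors, which is at most $(i+2)^{r/2}$ by Hadamard's inequality. So $\epsilon_i$ divides the factorial of $(i+2)^{\binom{N_{i+1}}{i+1}}$. We have not tried to optimize either $N_i$ or $\epsilon_i$.
\end{remark}

\subsection{Hypergraph matching complexes}

The proof of the torsion bound made no use of minors, and it applies beyond graphs. For a finite family $E$ of $r$-element subsets of $V$, let $\deg_e$ be the indicator function of $e\in E$, and define $\cM_b(V,E)$ as before.

\begin{proposition}
For all $r\geq2$ and $i\geq0$, a positive integer depending only on $r$ and $i$ annihilates the torsion subgroup of $H_i(\cM_b(V,E);\Z)$ for all such $V$, $E$ and $b$.
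\end{proposition}

\begin{proof}
The sunflower lemma \cite{ER} says that among more than $r!\,(n+1)^r$ sets of size $r$ there are $n+2$ whose pairwise intersections all equal one set $K$. Let $e$ be one of them. If $|U|\leq n$, then one of the other $n+1$ meets $U$ only inside $K\subseteq e$. Thus Lemma \ref{lem:sunflower} holds with the bound $r!\,(n+1)^r$. The proofs of Theorems \ref{thm:b} and \ref{thm:main}(2) now apply word for word, with $n=rN_{i-1}$ and $N_i=r!\,(rN_{i-1}+1)^r$.
\end{proof}

\subsection{Subspace arrangements}

For disjoint edges $e$ and $f$ of $G$, let $\omega_{ef}\in H^{2d-1}(\Conf(\LC(G),\C^d);\Z)$ be the pullback of a fixed generator of $H^{2d-1}(\C^d\setminus\{0\};\Z)$ along $x\mapsto x_e-x_f$. We use the following consequence of the presentation given by de Longueville and Schultz \cite[Corollary 5.6]{dLS}: the classes $\omega_{ef}$ generate the integral cohomology ring. A minor morphism $\phi:G\to H$ acts on cohomology through the projection onto the coordinates in $\phi^*E(H)$, so it sends $\omega_{ef}$ to $\omega_{\phi^*e,\phi^*f}$.

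\begin{proof}[Proof of Theorem \ref{thm:conf}]
The group $H^i$ is spanned by products of at most $i$ classes $\omega_{ef}$. The edges named in one such product form a set $F$ with $|F|\leq2i$. Take $\phi:G\to H$ from Lemma \ref{lem:minor}. Disjoint edges of $F$ remain disjoint in $H$, so the product lies in the image of $\phi^*$. The graph $H$ has at most $6i$ edges, and its genus is at most that of $G$. There are finitely many such graphs up to isomorphism, and each carries finitely many such products.
\end{proof}

\section{The Noetherian property in bounded genus}\label{sec:noeth}

This section proves Theorem \ref{thm:noeth} and is not needed for anything above. We keep the leading-term method of \cite{SS} and the spanning trees of \cite{PR}. Parenthesis words were used by Barter \cite{Bar} to order morphisms of trees. The saving comes from encoding a whole minor morphism by one word and a bounded amount of other data. This removes the auxiliary categories, the labeled and relative tree theorems, and the verification of property (F) in \cite{PR,MR}.

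\subsection{Words}

Let $W$ be the set of words in the symbols $($, $)$ and $\bullet$ whose parentheses are balanced. Write $u\leq w$ if $u$ is obtained from $w$ by erasing some bullets and some matched pairs of parentheses. The next lemma is a special case of Kruskal's theorem, and the proof is that of Nash-Williams \cite{NW}.

\begin{lemma}\label{lem:words}
Every infinite sequence in $W$ has an infinite nondecreasing subsequence.
\end{lemma}

\begin{proof}
Call an infinite sequence $(w_n)$ \textbf{bad} if there are no $m<n$ with $w_m\leq w_n$. By Ramsey's theorem, every infinite sequence has an infinite subsequence that is nondecreasing or bad. So suppose that a bad sequence exists. Choose one in which each $w_n$ is as short as possible, given $w_1,\dots,w_{n-1}$. No $w_n$ is empty, so $w_n$ has the form $(u_n)v_n$ or $\bullet\, v_n$ with $u_n,v_n\in W$. In the second case let $u_n$ be empty. Both $u_n$ and $v_n$ are shorter than $w_n$ and are $\leq w_n$.

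The set of all $u_n$ and $v_n$ contains no bad sequence. Indeed, let $(x_j)$ be one, with $x_j\in\{u_{n_j},v_{n_j}\}$. After dropping initial terms we may assume that $n_1\leq n_j$ for all $j$. Then $w_1,\dots,w_{n_1-1},x_1,x_2,\dots$ is bad, contrary to the choice of $w_{n_1}$.

Passing to subsequences, we therefore find $m<n$ such that $w_m$ and $w_n$ have the same form, $u_m\leq u_n$, and $v_m\leq v_n$. Then $w_m\leq w_n$, a contradiction.
\end{proof}

\subsection{Tours}

A \textbf{tour} of a connected graph $G$ is a spanning tree $T$ together with a list of all arrows of $G$, formed as follows. Take a closed walk in $T$ that uses each arrow of $T$ once, as in a depth-first search. List these arrows in the order of use, and insert each remaining arrow of $G$ at some moment when the walk stands at its tail.

The pairs of opposite arrows of $T$ are nested like parentheses. At any moment, the walk stands at the head of the first arrow of the innermost pair enclosing that moment, or at its starting vertex if there is no such pair. This locates the tail of every arrow, and gives the first of the following facts. The second is immediate from the definition.
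\begin{itemize}
\item[(T1)] A graph with a tour is determined up to isomorphism by which positions in the list hold opposite arrows and which hold arrows of $T$.
\item[(T2)] Striking out the two arrows of an edge $e$ of $T$ leaves a tour of $G/e$.
\end{itemize}

Fix a tour of each graph in $\cG_{\leq g}$. Call a minor morphism $\rho:G'\to G$ \textbf{monotone} if the induced injection from the arrows of $G$ to those of $G'$ preserves the order of the lists.

Now fix an object $H$. Given $\phi:G\to H$, we \textbf{label} each arrow of $G$ by ``deleted'', by ``contracted'', or by the arrow of $H$ that it becomes. The labels determine $\phi$, since an isomorphism of connected graphs is determined by its effect on arrows.

\begin{lemma}\label{lem:monotone}
For every sequence of morphisms $\phi_n:G_n\to H$ in $\cG_{\leq g}$, there is an infinite set $I$ of indices such that, for all $m<n$ in $I$, we have $\phi_n=\phi_m\circ\rho_{mn}$ for some monotone $\rho_{mn}:G_n\to G_m$.
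\end{lemma}

\begin{proof}
Call an edge of $G_n$ \textbf{plain} if it lies in the spanning tree and is contracted by $\phi_n$. Call all other edges, and their arrows, \textbf{special}. At most $g$ edges lie outside the tree and at most $g$ are deleted, so at most $|E(H)|+2g$ edges are special. Number the special arrows in the order of the list. The \textbf{type} of $\phi_n$ records how many there are, which are opposite, which lie in the tree, and what their labels are. There are finitely many types.

In the list for $G_n$, replace the two arrows of each plain edge by a pair of parentheses, and replace each special arrow by a bullet. This gives a word $w_n\in W$. By Lemma \ref{lem:words}, there is an infinite set $I$ on which the type is constant and the words are nondecreasing.

Let $m<n$ lie in $I$. The words $w_m$ and $w_n$ have equally many bullets, so $w_m$ is obtained from $w_n$ by erasing only matched pairs. Contract the corresponding plain edges of $G_n$. By (T2) the resulting graph has a tour. By (T1) and the equality of types, it is isomorphic to $G_m$ with its tour. This defines a monotone $\rho_{mn}$. The morphisms $\phi_m\circ\rho_{mn}$ and $\phi_n$ both contract all plain edges of $G_n$, and they give the same labels to the special arrows. Hence they are equal.
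\end{proof}

\subsection{Leading terms}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
Let $P_H(G)$ be the free $R$-module on $\Hom(G,H)$, with $\rho^*\phi=\phi\circ\rho$. Every finitely generated module is a quotient of a finite direct sum of modules $P_H$. The property that all submodules are finitely generated passes to finite direct sums and to quotients, so it suffices to treat $P_H$.

Order the possible labels in any way. Order each finite set $\Hom(G,H)$ lexicographically, reading the labels along the list for $G$. A nonzero element of $P_H(G)$ then has a largest, or \textbf{leading}, morphism. Composing with a monotone $\rho$ inserts the same labels in the same positions for every morphism, so $\psi<\phi$ implies $\psi\circ\rho<\phi\circ\rho$.

Suppose that a submodule $M\subseteq P_H$ is not finitely generated. We choose elements $x_1,x_2,\dots$ of $M$ in turn. Let $M_n$ be the submodule generated by the $x_m$ with $m<n$. Pick $G_n$ with $M(G_n)\neq M_n(G_n)$, and pick $x_n\in M(G_n)\setminus M_n(G_n)$ whose leading morphism $\phi_n$ is as small as possible. Let $c_n$ be the coefficient of $\phi_n$ in $x_n$.

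Take $I$ from Lemma \ref{lem:monotone}. Since $R$ is left Noetherian, some $n\in I$ satisfies $c_n=\sum r_mc_m$, where $r_m\in R$ and the sum is over $m\in I$ with $m<n$. Each $\rho_{mn}^*x_m$ has leading term $c_m\phi_n$. Therefore
\[
x_n-\sum r_m\,\rho_{mn}^*x_m
\]
lies in $M(G_n)\setminus M_n(G_n)$ and has leading morphism smaller than $\phi_n$. This contradicts the choice of $x_n$.
\end{proof}

\begin{remark}
The results on other graph complexes in \cite[Section 4.2]{MR} now follow as they do there. Suppose that $\Delta(G)$ is a simplicial complex on $E(G)$ for each $G$ in $\cG_{\leq g}$, and that the injections $\phi^*$ take faces to faces. Then $H_i(\Delta(-);\Z)$ and its torsion submodule are subquotients of $\bigwedge^{i+1}\Z^{E(-)}$, which is finitely generated by Lemma \ref{lem:minor}. By Theorem \ref{thm:noeth} both are finitely generated. The product of the orders of finitely many generators of the torsion submodule annihilates it. We do not treat the modules over polynomial rings studied in \cite[Section 4.3]{MR}.
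\end{remark}

\end{document}
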